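# A short proof of Cramér-type moderate deviations for Hotelling's $T^2$ under a third moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a finite third moment, the tails of the multivariate self-normalized sum and of Hotelling's statistic are asymptotic to the $\chi_d$ tail throughout the range $o(n^{1/6})$. We give a short, self-contained proof of this recent theorem. We replace the observations by Gaussian vectors one at a time and show that each replacement has a small *relative* error.

## 1. Introduction

Fix $d\ge1$. Let $X,X_1,X_2,\dots$ be i.i.d. random vectors in $\mathbb R^d$ with
$$\mathbb EX=0,\qquad \mathbb EXX^\top=I,\qquad \mathbb E|X|^3<\infty .$$
Put
$$S_n=\sum_{i=1}^nX_i,\qquad A_n=\sum_{i=1}^nX_iX_i^\top,\qquad B_n=A_n-n^{-1}S_nS_n^\top,$$
$$U_{n,+}^2=S_n^\top A_n^+S_n,\qquad T_n^2=S_n^\top B_n^{-1}S_n .$$
Here $A_n^+$ is the Moore–Penrose inverse, and $T_n=0$ when $B_n$ is singular.

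**Theorem.** *If $a_n=o(n^{1/6})$, then*
$$\sup_{0\le x\le a_n}\left|\frac{\mathbb P(U_{n,+}^2\ge x^2)}{\mathbb P(\chi_d^2\ge x^2)}-1\right|\to0
\qquad\text{and}\qquad
\sup_{0\le x\le a_n}\left|\frac{\mathbb P(T_n^2\ge x^2)}{\mathbb P(\chi_d^2\ge x^2)}-1\right|\to0 .$$

### Previous work

The case $d=1$ is due to Shao [10]. Jing, Shao and Wang [6] proved a quantitative version for independent variables. For $d\ge2$, Dembo and Shao [3] obtained logarithmic asymptotics. Liu and Shao [9] proved the ratio limit under a finite moment of some order greater than three, and conjectured that a third moment suffices. Two proofs of the conjecture appeared in November 2026.

* **Jing, Liu, Wang and Zhou** [5, Theorem 2.1] prove exactly the theorem above. They truncate the sample, add a ridge term, and apply the scalar theorem of [6] to every projection. They then average over the sphere, recover the radial tail by an Abel inversion, and remove the ridge and the truncation.
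* **Liu, Shao, Shi and Xu** [8] prove a stronger result, with the sharp relative error $O((1+x)^r n^{1-r/2})$ under a moment of order $r\in(2,3]$. They also treat non-identical distributions and two samples. Their proof uses a radial Stein equation, a smooth regularization of the sample matrix, derivative bounds for the Stein solution, conditioning on a truncation event, and a recursive error estimate.

### What is new

The contribution of this note is a simpler proof of the full theorem. Its main step, Lemma 1, is a multiplicative form of Lindeberg's replacement estimate. Adding one vector to a sample raises $U_{n,+}^2$ by at most $1$, however large the vector is. If $f$ is increasing and $\log f$ is Lipschitz, it therefore raises $f(U_{n,+}^2-x^2)$ by at most a constant factor. Together with Taylor's formula, this shows that replacing one observation by a Gaussian vector multiplies the expectation by
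$$1+O\big((1+x)^3n^{-3/2}\big).$$
The product of $n$ such factors tends to $1$ when $x=o(n^{1/6})$.

The proof treats all $d\ge1$ at once, and it treats bounded and unbounded $x$ together. The statistic is never truncated or regularized. We use no self-normalized limit theorem, central limit theorem, Berry–Esseen bound, change of measure or Stein equation. Beyond calculus and linear algebra, we need only two textbook inequalities.

* **Hoeffding's inequality.** A sum of at most $n$ independent variables with values in $[-L,L]$ differs from its mean by at least $ny$ with probability at most $2e^{-ny^2/(2L^2)}$, for $y>0$.
* **The chi-square Chernoff bound.** $\mathbb P(|\chi_n^2/n-1|\ge y)\le2e^{-ny^2/8}$ for $0<y<1$.

We do not recover the sharp error rate of [8].

The replacement method is Lindeberg's [7]. Bentkus [1] and Bentkus and Račkauskas [2] used it for large deviations of ordinary sums, under exponential moment conditions. A replacement of coordinates, rather than of observations, is used in [11] to approximate the distribution of $T_n^2$. The "at most $1$" inequality is familiar from the scalar theory and is Lemma 2.2 of [5], where it serves to undo a truncation. Here it is read off from identity (8).

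## 2. Preliminaries

For $z_1,\dots,z_n\in\mathbb R^d$ write
$$Q(z_1,\dots,z_n)=\Big(\sum_i z_i\Big)^\top\Big(\sum_i z_iz_i^\top\Big)^+\Big(\sum_i z_i\Big),\qquad Q_n=Q(X_1,\dots,X_n)=U_{n,+}^2 .$$
Let $G,G_1,G_2,\dots$ be independent standard normal vectors in $\mathbb R^d$, independent of the $X_i$. Let $W$ be a $\chi_d^2$ variable, and put $F(y)=\mathbb P(W\ge y)$ for $y\in\mathbb R$. The symbol $\sim$ means that the ratio tends to $1$.

It suffices to prove that
$$\mathbb P(Q_n\ge t)\sim F(t)\qquad\text{and}\qquad\mathbb P(T_n^2\ge t)\sim F(t)\tag{1}$$
for every sequence $t=t_n\ge0$ with $t=o(n^{1/3})$. Indeed, we may then take $t_n=x_n^2$, where $x_n\in[0,a_n]$ attains the relevant supremum to within $1/n$.

From now on $t$ is such a sequence. Put
$$\delta=\sqrt{(1+t)/n},\qquad\text{so that}\qquad n\delta^3\to0 .$$
We assume that $n$ is large, and in particular that $\delta\le1$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $d$, the law of $X$ and the test function $f$ defined below.

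**The chi-square tail.** The function $F$ is positive, continuous, and equal to $1$ on $(-\infty,0]$. The density of $W$ is proportional to $y^{d/2-1}e^{-y/2}$, so l'Hôpital's rule gives $(\log F)'(y)\to-1/2$ as $y\to\infty$. Hence
$$\log F\text{ is uniformly continuous on }\mathbb R .\tag{2}$$
Since $-2/3\le(\log F)'\le-1/3$ beyond some point, we also have
$$F(y-s)\le Ce^{2s/3}F(y),\qquad F(y+s)\le Ce^{-s/3}F(y)\qquad(y,s\ge0).\tag{3}$$
In particular $F(t)\ge ce^{-2t/3}$, so $e^{-\gamma n^{1/3}}=o(F(t))$ for every fixed $\gamma>0$.

**Test functions.** Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $0<\varepsilon\le1$ put
$$f_\varepsilon(u)=\psi(u/\varepsilon)+\big(1-\psi(u/\varepsilon)\big)\,\varepsilon e^u .$$
This function is smooth and nondecreasing, with values in $(0,1]$. It equals $1$ for $u\ge0$, equals $\varepsilon e^u$ for $u\le-\varepsilon$, and is at least $\varepsilon e^u$ for all $u\le0$. Consequently
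$$\mathbf 1\{u\ge0\}\le f_\varepsilon(u)\le\mathbf 1\{u\ge-\varepsilon\}+\varepsilon f_1(u).\tag{4}$$

Fix $\varepsilon$ and write $f=f_\varepsilon$. The exponential left tail ensures that
$$|f'|+|f''|+|f'''|\le Cf,\qquad\text{and hence}\qquad e^{-C|v|}\le \frac{f(u+v)}{f(u)}\le e^{C|v|}.\tag{5}$$
The first bound is clear outside $[-\varepsilon,0]$ and holds on that interval by compactness. Finally, for every real random variable $Y$, Fubini's theorem gives
$$\mathbb Ef(Y-t)=\int_0^\infty f'(-s)\,\mathbb P(Y\ge t-s)\,ds.\tag{6}$$

## 3. Replacing one observation

**Lemma 1.** *Let the vector $S\in\mathbb R^d$ and the symmetric matrix $A\succeq\frac n2I$ be deterministic, and put*
$$h(z)=f\big((S+z)^\top(A+zz^\top)^{-1}(S+z)-t\big),\qquad z\in\mathbb R^d .$$
*Then, with $C$ independent of $n,t,S,A$,*
$$|\mathbb Eh(X)-\mathbb Eh(G)|\le C\delta^3\,\mathbb Eh(G).\tag{7}$$

*Proof.* Put
$$q=S^\top A^{-1}S,\qquad u=q-t,\qquad a=z^\top A^{-1}S,\qquad b=z^\top A^{-1}z,\qquad w=\delta|z| .$$
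By the Sherman–Morrison formula, the quadratic form inside $h$ equals $q+2a+b-(a+b)^2/(1+b)$. Thus
$$h(z)=f(u+\Delta),\qquad \Delta=\frac{2a-a^2+b}{1+b}=1-\frac{(1-a)^2}{1+b}\le1.\tag{8}$$
The assumption on $A$ gives $0\le b\le2w^2/(1+t)$, and the Cauchy–Schwarz inequality gives $a^2\le qb$.

We claim that there is a polynomial $p(z)$ of degree at most $2$ such that
$$|h(z)-p(z)|\le C\min(w^2,w^3)\,f(u)\quad\text{for all }z,\tag{9}$$
and also that
$$h(z)\ge cf(u)\quad\text{when }w\le1/3.\tag{10}$$

*Case 1: $q\le2(1+t)$.* Then $|a|\le2w$ and $b\le2w^2$. Take
$$p(z)=f(u)+f'(u)(2a-a^2+b)+2f''(u)a^2 .$$
If $w\le1/3$, then $|\Delta|\le6w\le2$, and
$$\Delta-(2a-a^2+b)=-b\Delta=O(w^3),\qquad \Delta^2=4a^2+O(w^3).$$
By Taylor's formula and (5),
$$h(z)=f(u)+f'(u)\Delta+\tfrac12f''(u)\Delta^2+O\big(w^3f(u)\big)=p(z)+O\big(w^3f(u)\big).$$
This gives (9) for such $z$. The bound (10) follows from (5) and $|\Delta|\le2$.

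If $w>1/3$, then (8) and (5) give $0\le h(z)\le f(u+1)\le Cf(u)$ and $|p(z)|\le Cw^2f(u)$. So (9) holds for these $z$ too.

*Case 2: $q>2(1+t)$.* Then $f(u)=1$, and we take $p=1$. If $w\le1/3$, then $b\le1/4$, so
$$\Delta\ge1-(1-a)^2\ge-1-2a^2\ge-1-q/2 .$$
Hence $u+\Delta\ge q/2-1-t>0$ and $h(z)=1$. If $w>1/3$, then $|h(z)-1|\le1\le9w^2$. This proves the claim.

The vectors $X$ and $G$ have the same first and second moments, so $\mathbb Ep(X)=\mathbb Ep(G)$. By (9),
$$|\mathbb Eh(X)-\mathbb Eh(G)|\le C\delta^3\big(\mathbb E|X|^3+\mathbb E|G|^3\big)f(u).$$
By (10) and $\delta\le1$, we have $\mathbb Eh(G)\ge cf(u)\,\mathbb P(|G|\le1/3)$. These two bounds give (7). ∎

## 4. Replacing all the observations

The hypothesis on $A$ in Lemma 1 is only a lower bound, so large observations cannot spoil it.

**Lemma 2.** *For $1\le k\le n$ let $A^{(k)}=\sum_{i<k}X_iX_i^\top+\sum_{k<i\le n}G_iG_i^\top$. Then*
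$$\mathbb P\big(A^{(k)}\not\succeq\tfrac n2I\big)\le Ce^{-cn}.$$

*Proof.* Choose a constant $R$ such that $\mathbb E[YY^\top\mathbf 1\{|Y|\le R\}]\succeq\frac34I$ for both $Y=X$ and $Y=G$. Drop from $A^{(k)}$ the summands whose vectors have norm greater than $R$. This leaves a matrix $A'\preceq A^{(k)}$ with $\mathbb EA'\succeq\frac34(n-1)I\succeq\frac23nI$ for $n\ge9$.

If $A'\not\succeq\frac n2I$, then one of the $d^2$ entries of $A'$ differs from its mean by more than $n/(6d)$. Each entry is a sum of $n-1$ independent variables with values in $[-R^2,R^2]$, so Hoeffding's inequality applies. ∎

**Proposition 3.** *For every fixed $\varepsilon\in(0,1]$ and every sequence $0\le t=o(n^{1/3})$,*
$$\mathbb Ef_\varepsilon(Q_n-t)\sim\mathbb Ef_\varepsilon(W-t).$$

*Proof.* For $0\le k\le n$ let
$$m_k=\mathbb Ef\big(Q(X_1,\dots,X_k,G_{k+1},\dots,G_n)-t\big),\qquad M=\max_k m_k .$$
The samples defining $m_k$ and $m_{k-1}$ differ only in position $k$. Condition on the other $n-1$ vectors. Use Lemma 1 when $A^{(k)}\succeq\frac n2I$, and use $0\le f\le1$ otherwise. With Lemma 2, this gives
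$$|m_k-m_{k-1}|\le C\delta^3m_{k-1}+Ce^{-cn}.$$
Since $Q\ge0$, we have $M\ge f(-t)\ge\varepsilon e^{-t}$. Summing over $k$ therefore yields
$$\max_k|m_k-m_0|\le Cn\delta^3M+Cne^{-cn}=o(M).$$
Hence $M\sim m_0$, and so $m_n\sim m_0$.

It remains to evaluate $m_0=\mathbb Ef(Q^G-t)$, where $Q^G=Q(G_1,\dots,G_n)$. We use the classical description of $Q$ by a projection (see [4]). Let $Z$ be the $n\times d$ matrix with rows $G_i^\top$, and let $\mathbf e=(1,\dots,1)^\top\in\mathbb R^n$. Then
$$Q^G=\mathbf e^\top Z(Z^\top Z)^+Z^\top\mathbf e$$
is the squared length of the projection of $\mathbf e$ onto the column space of $Z$. This space is a uniformly distributed $d$-dimensional subspace of $\mathbb R^n$. By rotation invariance we may instead fix the subspace and replace $\mathbf e$ by $\sqrt n\,g/|g|$, with $g$ standard normal in $\mathbb R^n$. Thus $Q^G$ has the law of $W/V$, where
$$W=g_1^2+\dots+g_d^2,\qquad V=|g|^2/n .$$

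The chi-square Chernoff bound gives
$$\rho_n:=\mathbb P(|V-1|>n^{-1/3})\le2e^{-n^{1/3}/8}=o(F(t)).$$
Put $\eta_n=tn^{-1/3}$, which tends to $0$. For $0\le y\le t$,
$$F(y+\eta_n)-\rho_n\le\mathbb P(Q^G\ge y)\le F(y-\eta_n)+\rho_n .$$
For $y<0$ we have $\mathbb P(Q^G\ge y)=F(y)=1$. By (2), it follows that $\mathbb P(Q^G\ge y)\sim F(y)$ uniformly in $y\le t$. Now (6) gives $m_0\sim\mathbb Ef(W-t)$. ∎

## 5. Proof of the theorem

**The self-normalized sum.** By (6) and (3),
$$\mathbb Ef_1(W-t)\le CF(t)\int_0^\infty e^{-s}e^{2s/3}\,ds=KF(t),$$
where $K$ does not depend on $n$, $t$ or $\varepsilon$. By (4) and Proposition 3,
$$\mathbb P(Q_n\ge t)\le\mathbb Ef_\varepsilon(Q_n-t)\sim\mathbb Ef_\varepsilon(W-t)\le F(t-\varepsilon)+\varepsilon KF(t).$$
For the lower bound, use (4) at $u=Q_n-t-\varepsilon$ and the monotonicity of $f_1$. Then apply Proposition 3 at the thresholds $t+\varepsilon$ and $t$:
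$$\begin{aligned}
\mathbb P(Q_n\ge t)&\ge\mathbb Ef_\varepsilon(Q_n-t-\varepsilon)-\varepsilon\,\mathbb Ef_1(Q_n-t)\\
&\ge(1-o(1))F(t+\varepsilon)-(1+o(1))\,\varepsilon KF(t).
\end{aligned}$$
Divide both bounds by $F(t)$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. By (2), $F(t\pm\varepsilon)/F(t)\to1$ uniformly in $t$ as $\varepsilon\downarrow0$. This proves the first half of (1).

**Hotelling's statistic.** Let $E$ be the event that $A_n$ is invertible and $Q_n<n$. We have $A_n\succeq A^{(n)}$, and $t+\log n\le n$ for large $n$. So Lemma 2, the first half of (1) at the threshold $t+\log n$, and (3) give
$$\mathbb P(E^c)\le Ce^{-cn}+\mathbb P(Q_n\ge t+\log n)=o(F(t)).$$
On $E$, the Sherman–Morrison formula shows that $B_n$ is invertible and
$$T_n^2=\frac{Q_n}{1-Q_n/n}.$$
Thus, on $E$, we have $T_n^2\ge t$ if and only if $Q_n\ge t'$, where $t'=t/(1+t/n)$. Since $0\le t-t'\le t^2/n\to0$, the first half of (1) and (2) give
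$$\mathbb P(T_n^2\ge t)=\mathbb P(Q_n\ge t')+o(F(t))\sim F(t).$$
This proves the second half of (1), and the theorem. ∎

**Remark.** The same proof covers lower moments and non-identical distributions, in the ranges known from [6, 8]. Let $2<r\le3$, and let the $X_i$ be independent with mean $0$, covariance $I$ and $\sup_i\mathbb E|X_i|^r<\infty$. Then the theorem holds for $a_n=o(n^{1/2-1/r})$. Indeed, $\min(w^2,w^3)\le w^r$, so (9) gives Lemma 1 with $\delta^r$ in place of $\delta^3$, and $n\delta^r\to0$ when $t=o(n^{1-2/r})$. In Lemma 2 a single $R$ works for all $i$, because $\mathbb E[|X_i|^2\mathbf 1\{|X_i|>R\}]\le R^{2-r}\mathbb E|X_i|^r$. Nothing else changes.
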